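\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand\unif{\mathrel{\overset{?}{=}}}
\newcommand\cst[1]{\mathsf{#1}}
\newcommand\LL{\mathcal{L}}
\newcommand\seq[1]{\overline{#1}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\un}{un}

\title{The Unification Type of Second-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
First-order unification is unitary, and third-order unification is nullary.
We determine the unification type at order two, for every signature. It is
nullary as soon as binary function variables are available: already
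$F(X)\unif G(Y)$ has no minimal complete set of unifiers. If all function
variables are unary, it is infinitary: every problem has a minimal complete
set, whatever the arities of the constants. We also show that a linear
flex-flex pair has either a most general unifier or no minimal complete set,
and we give a syntactic criterion that tells the two cases apart. Without
linearity, the distinction is undecidable.
\end{abstract}

\section{Introduction}

A unification procedure should describe all solutions of a problem without
repeating itself. Ideally it returns a \emph{minimal complete set} of unifiers:
every unifier is an instance of a member of the set, and no member is an
instance of another. Languages are classified by the existence and size of such
sets~\cite{BS01}. The classification tells us how much redundancy a procedure
can hope to avoid.

First-order unification is \emph{unitary}, meaning that a single unifier always
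suffices~\cite{Rob65}. Unification in the simply typed $\lambda$-calculus is
\emph{nullary}, meaning that some problems have no minimal complete set at
all~\cite{Gou66,Hue76}. The standard example,
$F(\lambda x.\,G(x),\cst a)\unif F(\lambda x.\,G(x),\cst b)$, relies on a
third-order variable $F$.

Second-order unification lies between the two. It has had a complete procedure
since 1973~\cite{Pie73}, and it is well known that finite complete sets need not
exist. This leaves two possibilities: either it is nullary, or it is
\emph{infinitary}, with minimal complete sets that always exist but may be
infinite. As far as we know, it has not been determined which of them holds. We
show that both occur, and that the answer depends only on the arities allowed
for variables.

First, second-order unification is nullary once binary variables are allowed
(Section~\ref{sec:flex}). No constants, $\lambda$-abstractions or repeated
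variables are needed in the problem. The cause is a variable occurring below
another variable in a \emph{flex-flex pair}, an equation between two
variable-headed terms. For linear flex-flex pairs we obtain a complete
classification.

Second, if only individual variables and unary function variables are allowed,
every problem has a minimal complete set (Section~\ref{sec:unary}). The
signature is arbitrary, so this language goes well beyond word equations, and
its unification problem is undecidable~\cite{Far91,LV00}. The difficulty is that
a substitution can discard arguments. A more general unifier can therefore be
much larger than its instance, and induction on size does not apply.

Last, we show that auxiliary variables of higher order do not restore minimal
complete sets, and that the existence of such a set is undecidable even for a
single flex-flex pair (Section~\ref{sec:consequences}).

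\section{Background}\label{sec:background}

We use the usual second-order language over one base type~\cite{Gol81,Far91}. A
\emph{signature} is a possibly empty set of constants ($\cst a,\cst b,\cst c$),
each with an arity. There are infinitely many \emph{variables} of each arity.
Those of arity $0$ are \emph{individual variables} ($W,X,Y,Z$), and the others
are \emph{function variables} ($F,G,H,K,P,Q$). The letters $A$ and $B$ stand for
variables of either kind. \emph{Parameters} ($x,y,z$) play the role of
$\lambda$-bound variables, and we do not count them as variables.

A \emph{term} is a parameter or has the form $h(t_1,\dots,t_n)$, where the
\emph{head} $h$ is a constant or variable of arity $n\ge0$. A term is
\emph{closed} if it contains no parameters, and \emph{ground} if it contains
neither parameters nor variables. Positions and subterms $t|_p$ are defined as
for first-order terms. If the parameters of $a$ are among $x_1,\dots,x_n$, then
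$a[t_1,\dots,t_n]$, or $a[\seq t]$, is the result of replacing each $x_i$
by~$t_i$.

A \emph{substitution} $\sigma$ assigns to each $n$-ary variable $A$ an
abstraction $\lambda x_1\dots x_n.\,a$. We omit the binder and write $\sigma A$
for the body~$a$. Substitutions fix constants and parameters, and
$\sigma(A(\seq t))=(\sigma A)[\sigma\seq t]$. They commute with the replacement
of parameters: $\sigma(a[\seq t])=(\sigma a)[\sigma\seq t]$. The composition
$\rho\sigma$ applies $\sigma$ first.

A \emph{problem} $E$ is a finite set of constraints $s\unif t$ between closed
terms. A \emph{unifier} of $E$ is a substitution $\sigma$ with
$\sigma s=\sigma t$ for all these constraints. Let $V$ be the set of variables
of~$E$. Throughout, unifiers are compared on $V$ only. The \emph{terms of}
$\sigma$ are the bodies $\sigma A$ for $A\in V$, and the \emph{variables of}
$\sigma$ are those occurring in its terms. We write $\sigma\preceq\theta$ if
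$\theta=\rho\sigma$ for some $\rho$, and say that $\sigma$ is \emph{at least as
general} as~$\theta$. We write $\sigma\prec\theta$ if in addition
$\theta\not\preceq\sigma$. A unifier $\sigma$ is \emph{minimal} if no unifier
$\tau$ satisfies $\tau\prec\sigma$.

A set $S$ of unifiers is a \emph{complete set of unifiers} (CSU) if for every
unifier $\theta$ there is a $\sigma\in S$ with $\sigma\preceq\theta$. It is
\emph{minimal} if its elements are pairwise incomparable. A \emph{most general
unifier} (MGU) is a unifier that forms a CSU by itself. We use the following
standard criterion.

\begin{lem}\label{lem:criterion}
A problem has a minimal CSU if and only if for every unifier $\theta$ there is a
minimal unifier $\sigma\preceq\theta$.
\end{lem}
\begin{proof}
Let $S$ be a minimal CSU, $\sigma\in S$, and $\tau\preceq\sigma$ a unifier. Some
$\sigma'\in S$ satisfies $\sigma'\preceq\tau$. Then $\sigma'=\sigma$, so
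$\sigma$ is minimal. For the converse, take one minimal unifier from each class
of equally general ones.
\end{proof}

For $k\in\{0,1,2,\dots,\infty\}$, let $\LL_k$ be the language in which problems
and substitutions use only variables of arity at most~$k$. Thus $\LL_0$ is
first-order logic and $\LL_\infty$ is the full second-order language. A language
is \emph{unitary} if every solvable problem has an MGU\@. It is
\emph{infinitary} if every problem has a minimal CSU but some problem has no
finite CSU\@. It is \emph{nullary} if some problem has no minimal CSU.

\section{A Dichotomy for Linear Flex-Flex Pairs}\label{sec:flex}

In this section, $E$ consists of one flex-flex pair
\[
  F(s_1,\dots,s_m)\unif G(t_1,\dots,t_n)
\]
that is \emph{linear}: no variable occurs in it twice. We call the parameters of
$F$'s binding $x_1,\dots,x_m$, and those of $G$'s binding $y_1,\dots,y_n$.

\begin{thm}\label{thm:flex}
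\leavevmode
\begin{enumerate}
\item If $m=0$, or $n=0$, or all the $s_i$ and $t_j$ are ground, then $E$ has an
MGU in $\LL_\infty$.
\item Otherwise, $E$ has no minimal CSU in any language $\LL_k$ with
$2\le k\le\infty$ that contains~$E$.
\end{enumerate}
\end{thm}

Part~1 is known. The ground case is an instance of a result of Vukmirovi\'c,
Bentkamp, and Nummelin~\cite[Lemma~5.8]{VBN21}. Our contribution is part~2. To
prove it, we count the ways in which the binding of $G$ spells out the first
argument of~$F$. Instantiation cannot increase this number. With two fresh
binary variables, however, we can generalize a unifier so that the number grows.

Both parts start by comparing the bindings of $F$ and $G$ down to the first
parameter on each branch, as in the proof of~\cite[Lemma~5.8]{VBN21}.

\begin{lem}\label{lem:decompose}
Let $a$ and $b$ be terms, and let $\seq u$ and $\seq v$ be closed terms with
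$a[\seq u]=b[\seq v]$. Then there are pairs $(a_1,b_1),\dots,(a_l,b_l)$ and a
term $C$ with new parameters $z_1,\dots,z_l$, each occurring once, such that
\[
  a=C[a_1,\dots,a_l],\qquad b=C[b_1,\dots,b_l],\qquad a_i[\seq u]=b_i[\seq v],
\]
and for each $i$ at least one of $a_i$ and $b_i$ is a parameter.
\end{lem}
\begin{proof}
If $a$ or $b$ is a parameter, take $C=z_1$. Otherwise $a$ and $b$ have the same
head, and we apply induction to their arguments.
\end{proof}

For a unifier $\sigma$ of $E$, the lemma applies to $a=\sigma F$, $b=\sigma G$,
$u_i=\sigma s_i$, and $v_j=\sigma t_j$. We call the result the
\emph{decomposition} of~$\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:flex}, part 1]
If $m=0$, then $\{F\mapsto G(\seq t)\}$ is an MGU, and the case $n=0$ is
symmetric. Suppose that all arguments are ground. There are only finitely many
pairs $(a',b')$ such that $a'[\seq s]=b'[\seq t]$ and one component is a
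parameter. Map $F$ to a fresh variable $H$ applied to all their first
components, and $G$ to $H$ applied to all their second components. This is a
unifier. By Lemma~\ref{lem:decompose}, every unifier is obtained from it by
instantiating $H$ with $C$, after a suitable renaming of the parameters of~$C$.
\end{proof}

From now on, let $m,n\ge1$.

\begin{defi}
Let $\sigma$ be a unifier of $E$. A \emph{variant} of $\sigma$ is a term
$(\sigma G)|_p$ such that $p$ is a position of both $\sigma F$ and $\sigma G$,
$(\sigma F)|_p=x_1$, and $(\sigma G)|_p$ is not a parameter. We write
$N(\sigma)$ for the finite set of variants of~$\sigma$.
\end{defi}

\begin{lem}\label{lem:monotone}
If $\sigma$ and $\theta$ are unifiers of $E$ and $\sigma\preceq\theta$, then
$|N(\theta)|\le|N(\sigma)|$.
\end{lem}
\begin{proof}
Let $\theta=\rho\sigma$. We show that every variant of $\theta$ is the image
under $\rho$ of a variant of~$\sigma$. The decomposition of $\sigma$ gives
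\[
  \theta F=(\rho C)[\rho a_1,\dots,\rho a_l]
  \quad\text{and}\quad
  \theta G=(\rho C)[\rho b_1,\dots,\rho b_l].
\]
Let $p$ be the position of a variant of $\theta$. Since $x_1$ does not occur in
$\rho C$, we have $p=qq'$, where $q$ is a position of some $z_i$ in $\rho C$ and
$q'$ is a position of both $\rho a_i$ and $\rho b_i$. One of these two terms is
a parameter, so $q'$ is empty. Hence $\rho a_i=x_1$, and the variant is
$\rho b_i$. As $\rho b_i$ is not a parameter, neither is $b_i$. So $a_i$ is a
parameter, namely $x_1$, and $b_i\in N(\sigma)$.
\end{proof}

Next, we exhibit a unifier that has no minimal generalization. Under the
hypothesis of part~2, we may assume by symmetry that $s_1$ is not ground. Choose
an outermost variable occurrence in $s_1$, say $A(\seq r)$ at position~$d$. Then
$s_1=D[A(\seq r)]$, where $D$ has a single parameter occurrence, at $d$, with
only constants above it. Let $K$ be a fresh unary variable, and put
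\[
  \theta_0=\{A\mapsto K(t_1),\;\; F\mapsto x_1,\;\; G\mapsto D[K(y_1)]\}.
\]
By linearity, none of $A$, $F$, and $G$ occurs in $D$ or $t_1$. Hence $\theta_0$
maps both sides of $E$ to $D[K(t_1)]$.

\begin{lem}\label{lem:above}
Let $\sigma\preceq\theta_0$ be a unifier, and let $U=\sigma(A(\seq r))$. Then the
head of $U$ is a variable, and $\sigma t_1$ is a proper subterm of~$U$.
\end{lem}
\begin{proof}
Let $\theta_0=\rho\sigma$. The term $U$ is closed and $\rho U=K(t_1)$, so its
head is a variable.

Consider the decomposition of $\sigma$. From
$(\rho C)[\rho a_1,\dots,\rho a_l]=x_1$ we get that $\rho C$ is one of the
parameters $z_i$. Thus $\rho a_i=x_1$ and $\rho b_i=D[K(y_1)]$. It follows that
$b_i$ is not a parameter, so $a_i=x_1$ and $b_i[\seq v]=\sigma s_1$.

Follow the path to $d$ in $b_i$. Until we meet a parameter, we see the same
symbols as in $\sigma s_1$, and those strictly above $d$ are constants. A
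parameter at a prefix of $d$ would therefore stay at the same position in
$\rho b_i=D[K(y_1)]$, which has no parameter there. So $d$ is a position of
$b_i$, the subterm $b_i|_d$ is not a parameter, and $\rho(b_i|_d)=K(y_1)$.
Consequently $y_1$ is a proper subterm of $b_i|_d$. Since
$U=(b_i|_d)[\seq v]$ and $v_1=\sigma t_1$, the claim follows.
\end{proof}

\begin{lem}\label{lem:generalize}
Let $k\ge2$. For every unifier $\sigma\preceq\theta_0$ in $\LL_k$, there is a
unifier $\sigma^+\prec\sigma$ in~$\LL_k$.
\end{lem}
\begin{proof}
Let $U$ be as in Lemma~\ref{lem:above}, let $v_1=\sigma t_1$, and let $P$ and $Q$
be fresh binary variables. For a closed term $w$, let $\psi(w)$ be the result of
replacing all occurrences of $U$ in $w$ by $P(U,v_1)$. These occurrences are
disjoint. Proper subterms of $U$ are fixed by $\psi$, and in particular
$\psi(v_1)=v_1$.

We first realize $\psi$ by a substitution $\sigma'$. Each $B\in V$ has a unique
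occurrence $B(\seq w)$ in~$E$. Obtain $\sigma'B$ from $\sigma B$ by replacing
every subterm $e$ that is not a parameter and satisfies $e[\sigma\seq w]=U$ by
$P(e,v_1)$. These subterms are also disjoint. Then
\begin{equation}\label{eq:wrap}
  (\sigma'B)[\psi(\sigma\seq w)]=\psi\bigl((\sigma B)[\sigma\seq w]\bigr).
\end{equation}
This follows by induction on the subterms $e$ of $\sigma B$. The only case to
check is that of a replaced subterm. There, the terms substituted for the
parameters of $e$ are proper subterms of $U$, so $\psi$ fixes them, and both
sides are $P(U,v_1)$.

By induction, $\sigma'w=\psi(\sigma w)$ for every subterm $w$ of $E$. If the head
of $w$ is a variable, this follows from~\eqref{eq:wrap}. If it is a constant,
then $\sigma w\ne U$ because the head of $U$ is a variable, so $\psi$ acts on the
arguments of $\sigma w$ separately. In particular, $\sigma'$ is a unifier,
$\sigma't_1=v_1$, and $\sigma's_1$ has the subterm $P(U,v_1)$ at position~$d$.

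Let $e_0$ be $\sigma's_1$ with the subterm at $d$ replaced by $P(U,y_1)$. Let
$\sigma^+$ agree with $\sigma'$, except that
\[
  \sigma^+F=Q(\sigma'F,\,x_1),\qquad \sigma^+G=Q(\sigma'G,\,e_0).
\]
Since $F$ and $G$ do not occur in the arguments of $E$, and since replacing
$y_1$ by $v_1$ in $e_0$ yields $\sigma's_1$, this is a unifier. Projecting $P$
and $Q$ to their first arguments turns both $\sigma'$ and $\sigma^+$ into
$\sigma$. Hence $\sigma'\preceq\sigma$ and $\sigma^+\preceq\sigma$.

Finally, $N(\sigma^+)=N(\sigma')\cup\{e_0\}$. In $\sigma'G$, every occurrence of
$P$ has the closed term $v_1$ as its second argument, whereas $e_0$ contains
$P(U,y_1)$. So $e_0\notin N(\sigma')$, and Lemma~\ref{lem:monotone} gives
$|N(\sigma^+)|>|N(\sigma')|\ge|N(\sigma)|$. By the same lemma,
$\sigma\not\preceq\sigma^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}, part 2]
By Lemma~\ref{lem:generalize}, no unifier $\sigma\preceq\theta_0$ is minimal.
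Apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{exa}\label{ex:chain}
For $F(X)\unif G(Y)$, the construction starts with
\[
  \theta_0=\{X\mapsto K(Y),\;\; F\mapsto x,\;\; G\mapsto K(y)\},
\]
whose only variant is $K(y)$. The next unifier is
\[
  \theta_0^+=\bigl\{X\mapsto P(K(Y),Y),\;\; F\mapsto Q(x,x),\;\;
  G\mapsto Q\bigl(P(K(y),Y),\,P(K(Y),y)\bigr)\bigr\}.
\]
Its two variants abstract different occurrences of $Y$ in the binding of $X$.
Each further step adds a new occurrence of $Y$ and a variant that abstracts it.
\end{exa}

\section{Unary Function Variables}\label{sec:unary}

The construction above needs binary variables. The next theorem shows that
binary constants, or constants of any other arity, cannot take their place.

\begin{thm}\label{thm:unary}
Over every signature, every problem of $\LL_1$ has a minimal CSU in $\LL_1$.
\end{thm}

The proof isolates a class of \emph{tight} unifiers. We show that every unifier
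is an instance of a tight one, and that a lexicographic measure decreases
whenever one tight unifier is strictly more general than another. All terms and
substitutions in this section belong to $\LL_1$.

We begin by flattening the problem. Introduce a fresh individual variable $Y_t$
for each subterm $t$ of the problem, together with a constraint defining it in
terms of the variables for the arguments of $t$. Replace each original
constraint $s\unif t$ by $Y_s\unif Y_t$. Every unifier extends uniquely to the
new variables, and this extension preserves and reflects $\preceq$. We may thus
assume that each constraint has one of the forms
\[
  Y\unif Y',\qquad Y\unif\cst c(Y_1,\dots,Y_m),\qquad Y\unif F(Y').
\]
The \emph{values} of a unifier $\sigma$ are the terms $\sigma Y$ for the
individual variables $Y\in V$. An individual variable of $\sigma$ is \emph{idle}
if it is not a value. No term of $\sigma$ is an idle variable: if $\sigma F=W$,
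then a constraint $Y\unif F(Y')$ makes $W$ a value.

\subsection*{Principal Unifiers}

The following notion adapts Lentin's principal solutions of word
equations~\cite{Len72}.

\begin{defi}
A substitution $\rho$ is \emph{strict} if, for every unary variable $K$, the term
$\rho K$ contains its parameter as a proper subterm. A unifier $\sigma$ is
\emph{principal} if, whenever $\sigma=\rho\tau$ for a unifier $\tau$ and a strict
$\rho$, the substitution $\rho$ acts on the variables of $\tau$ as an injective
renaming. A unifier is \emph{tight} if it is principal and has no idle
variables.
\end{defi}

\begin{lem}\label{lem:principal}
Every unifier $\theta$ has the form $\rho\sigma$, with $\sigma$ principal and
$\rho$ strict.
\end{lem}
\begin{proof}
Let the size of a unifier be the total number of symbol occurrences in its
terms, including parameters. Among the unifiers of which $\theta$ is a strict
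instance, choose $\sigma$ of least size and, subject to this, with the most
variables. Let $\sigma=\rho'\tau$ with $\rho'$ strict. Compositions of strict
substitutions are strict, so $\tau$ was a candidate. The size of $\tau$ is at
most that of $\sigma$, with equality only if $\rho'$ replaces each variable of
$\tau$ by a single symbol of the same arity. In that case $\tau$ has at least as
many variables as $\sigma$, with equality only if $\rho'$ is an injective
renaming of them. By the choice of $\sigma$, both equalities hold.
\end{proof}

Let $\un(\sigma)$ be the number of distinct unary variables of $\sigma$. Let
$\sk(\sigma)$ be the number of occurrences of constants, individual variables,
and parameters in the terms of~$\sigma$.

\begin{lem}\label{lem:rank}
If $\sigma$ is principal, then $\un(\sigma)\le\sk(\sigma)$.
\end{lem}
\begin{proof}
Consider the maximal chains of consecutive unary variables in the terms of
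$\sigma$. Directly below each chain is an occurrence counted by $\sk(\sigma)$,
and different chains give different occurrences. It thus suffices to show that
every unary variable of $\sigma$ is the top of some chain.

Suppose that $H$ is not. Then $H$ is not the head of any term of $\sigma$, and
the parent of an occurrence of $H$ of least depth is a unary variable $K\ne H$.
Replace all occurrences of the pattern $K(H(\cdot))$ in the terms of $\sigma$ by
$H'(\cdot)$, where $H'$ is fresh. Because $H$ heads no value, each occurrence of
the pattern in $(\sigma F)[\sigma Y']$ lies within $\sigma F$ or within a copy of
$\sigma Y'$. Each occurrence in $\cst c(\sigma Y_1,\dots,\sigma Y_m)$ lies within
some $\sigma Y_i$. So the result is a unifier $\tau$. But
$\sigma=\{H'\mapsto K(H(x))\}\tau$, contradicting principality.
\end{proof}

\begin{lem}\label{lem:sibling}
If $\sigma$ is principal, then no term of $\sigma$ has a subterm
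$h(W_1,\dots,W_m)$ with $m\ge1$ in which all the $W_i$ are idle.
\end{lem}
\begin{proof}
Let $w$ be such a subterm. Replace all its occurrences by a fresh individual
variable $W'$. No argument of $w$ is a value. Hence, as in the previous proof,
each occurrence of $w$ in the instantiated right-hand side of a constraint lies
within one of the terms of $\sigma$ from which that side is built. The result is
a unifier $\tau$ with $\sigma=\{W'\mapsto w\}\tau$, contradicting principality.
\end{proof}

\subsection*{Removing Idle Variables}

Principal unifiers can still have idle variables. These can be generalized
further, and we must take care that the process ends.

\begin{exa}\label{ex:idle}
Let $\cst c$ be ternary. The problem $F(X)\unif G(Y)$ has the unifier
\[
  \{F\mapsto\cst c(x,Y,W),\;\; G\mapsto\cst c(X,y,W)\},
\]
in which $W$ is idle. Replacing its two occurrences by $K(\cst c(x,Y,W))$ and
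$K(\cst c(X,y,W))$, respectively, gives a more general unifier. It again has an
idle variable, and the step can be repeated indefinitely. If we instead replace
the two occurrences by $K(x)$ and $K(X)$, no idle variable remains.
\end{exa}

We will follow the second approach, filling the place of an idle variable with
a copy of one of its siblings. To control the result, we track where leaves come
from.

\begin{defi}
A \emph{leaf} of a unifier $\sigma$ is an occurrence of a nullary constant or of
an individual variable in $\sigma A$, for some $A\in V$. Let $Y\unif r$ be a
constraint in which $r$ is not a nullary constant. Each leaf of
$\sigma Y=\sigma r$ is a copy of a leaf of $\sigma A$ for a variable $A$ in $r$.
We say that these two leaves are \emph{linked}; this relation is taken to be
symmetric. A leaf is \emph{anchored} if a possibly empty chain of links connects
it to a leaf that forms an entire value $\sigma Y$.
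\end{defi}

Linked leaves carry the same symbol. The links themselves depend only on the
shapes of the terms of $\sigma$ and on the positions of their parameters.

\begin{lem}\label{lem:anchored}
If $\sigma$ is principal, then every leaf of $\sigma$ is anchored or is an
occurrence of an idle variable.
\end{lem}
\begin{proof}
Take a leaf that is not anchored, and let $h$ be its symbol. Replace it, and all
leaves connected to it by links, by a fresh variable $W'$. The result $\tau$ is a
unifier: linked leaves are replaced together, and a leaf required by a
constraint $Y\unif\cst c$ is anchored and hence untouched. We have
$\sigma=\{W'\mapsto h\}\tau$. By principality, $h$ is a variable that does not
occur in $\tau$. Thus all occurrences of $h$ were replaced. None of them is an
entire value, so $h$ is idle.
\end{proof}

\begin{lem}\label{lem:fill}
For every principal unifier $\sigma$, there is a unifier
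$\sigma^\sharp\preceq\sigma$ all of whose leaves are anchored.
\end{lem}
\begin{proof}
Take a fresh unary variable $K_W$ for each idle variable $W$. We define
$\varphi(t)$ for all subterms $t$ of the terms of $\sigma$, except for the idle
variables. Let $\varphi(x)=x$ and
$\varphi(h(t_1,\dots,t_m))=h(t'_1,\dots,t'_m)$, where
\[
  t'_i=\begin{cases}
    K_W(\varphi(t_j)) & \text{if $t_i$ is an idle variable $W$,}\\
    \varphi(t_i) & \text{otherwise,}
  \end{cases}
\]
and $j$ is the least index such that $t_j$ is not an idle variable. When $j$ is
needed, it exists by Lemma~\ref{lem:sibling}. Put
$\sigma^\sharp A=\varphi(\sigma A)$ for $A\in V$.

Neither parameters nor values are idle variables. Replacing a parameter by a
value therefore changes neither the case distinction nor the index $j$, and we
obtain
\begin{equation}\label{eq:phi}
\begin{aligned}
  \varphi\bigl((\sigma F)[\sigma Y']\bigr)&=\varphi(\sigma F)[\varphi(\sigma Y')],\\
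  \varphi\bigl(\cst c(\sigma Y_1,\dots,\sigma Y_m)\bigr)
   &=\cst c\bigl(\varphi(\sigma Y_1),\dots,\varphi(\sigma Y_m)\bigr)
\end{aligned}
\end{equation}
for the right-hand sides of the constraints. So $\sigma^\sharp$ is a unifier.
Mapping each $K_W$ to $W$ turns it into~$\sigma$.

Following the recursion, each leaf or parameter occurrence in $\varphi(t)$ is a
copy of an occurrence in $t$, which we call its \emph{origin}. No origin is an
idle variable, and every parameter occurrence in $t$ is the origin of at least
one occurrence in $\varphi(t)$. We claim that links can be lifted: if a leaf
$\ell$ of $\sigma^\sharp$ has origin $\ell_0$, and $\ell_0$ is linked to
$\ell'_0$ in $\sigma$, then $\ell$ is linked to a leaf with origin~$\ell'_0$.

For the first two forms of constraints, this is immediate from~\eqref{eq:phi}.
For a constraint $Y\unif F(Y')$, equation~\eqref{eq:phi} shows that the leaves of
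$\sigma^\sharp Y$ are of two kinds. Those of the first kind correspond one to one
to the leaves of $\sigma^\sharp F$, and their origins correspond in the same way.
This lifts the links between $\sigma Y$ and $\sigma F$. Those of the second kind
are pairs $(q,\ell')$ of a parameter occurrence $q$ in $\sigma^\sharp F$ and a
leaf $\ell'$ of $\sigma^\sharp Y'$. Such a pair is linked to $\ell'$, and its
origin is the pair of the origins of $q$ and $\ell'$. This lifts the links from
$\sigma Y$ to $\sigma Y'$. In the opposite direction, let $\ell$ be a leaf of
$\sigma^\sharp Y'$ and $\ell'_0=(q_0,\ell_0)$. Choose $q$ with origin $q_0$. Then
$(q,\ell)$ is linked to $\ell$ and has origin $\ell'_0$. This proves the claim.

Now take any leaf of $\sigma^\sharp$. By Lemma~\ref{lem:anchored}, its origin is
connected to a leaf that forms an entire value $\sigma Y$. The lifted chain ends
in $\varphi(\sigma Y)$, which is again a single leaf.
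\end{proof}

\begin{lem}\label{lem:tight}
For every unifier $\theta$, there is a tight unifier $\tau\preceq\theta$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:principal} and~\ref{lem:fill}, there is a unifier
$\sigma^\sharp\preceq\theta$ all of whose leaves are anchored. By
Lemma~\ref{lem:principal}, $\sigma^\sharp=\rho\tau$ with $\tau$ principal and
$\rho$ strict. Let $W$ be an individual variable of $\tau$. We show that it is a
value.

The term $\rho W$ is closed, so it contains a nullary constant or an individual
variable. Obtain $\rho'$ from $\rho$ by replacing one such occurrence in $\rho W$
by a fresh variable $W'$. The unifier $\rho'\tau$ differs from $\sigma^\sharp$
only in that some leaves now carry $W'$. There is at least one such leaf because
$\rho$ is strict. Both unifiers have the same links, so this leaf is anchored in
$\rho'\tau$. Since linked leaves carry the same symbol, $\rho'\tau Y=W'$ for some
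individual variable $Y\in V$. As $\rho'$ is strict, $\tau Y$ must be an
individual variable. It is $W$, because no other variable of $\tau$ is mapped to
a term containing~$W'$.
\end{proof}

\subsection*{A Measure on Tight Unifiers}

Let $\iota(\sigma)$ be the number of individual variables $Y\in V$ such that
$\sigma Y$ is an individual variable. For tight $\sigma$, put
\[
  \mu(\sigma)=\bigl(\iota(\sigma),\;\sk(\sigma)-\un(\sigma)\bigr).
\]
By Lemma~\ref{lem:rank}, this is a pair of natural numbers. We compare such pairs
lexicographically.

\begin{lem}\label{lem:measure}
If $\sigma$ and $\tau$ are tight and $\tau\prec\sigma$, then
$\mu(\tau)<\mu(\sigma)$.
\end{lem}
\begin{proof}
Let $\sigma=\rho\tau$. Call a unary variable $K$ of $\tau$ \emph{collapsed} if
$\rho K$ is its parameter, and \emph{erased} if $\rho K$ is closed. Let $\rho_1$
map each collapsed variable to its parameter and each erased variable $K$ to a
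fresh individual variable $Z_K$, and let it fix all other variables. On the
variables of $\tau$, we have $\rho=\rho_2\rho_1$ for a strict $\rho_2$. Since
$\rho_1\tau$ is a unifier and $\sigma$ is principal, $\sigma$ is a renaming of
$\rho_1\tau$. Renaming affects neither tightness nor $\mu$, so we may assume
$\sigma=\rho_1\tau$. As $\rho_1$ fixes individual variables, every $Y$ counted by
$\iota(\tau)$ is also counted by $\iota(\sigma)$. We distinguish two cases.

\begin{description}
\item[Some variable is erased] Take an outermost occurrence of an erased
variable $K$ in a term of $\tau$. It gives rise to an occurrence of $Z_K$ in
$\sigma$. Since $\sigma$ is tight, $\sigma Y=Z_K$ for some $Y\in V$. The term
$\tau Y$ is not an individual variable, because $\rho_1$ fixes those and $Z_K$ is
fresh. Hence $\iota(\tau)<\iota(\sigma)$.

\item[No variable is erased] Then $\sigma$ is obtained from $\tau$ by deleting
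all occurrences of the collapsed variables. There is at least one collapsed
variable, since $\tau\prec\sigma$. Hence $\iota(\tau)\le\iota(\sigma)$,
$\sk(\tau)=\sk(\sigma)$, and $\un(\tau)>\un(\sigma)$.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unary}]
Let $\theta$ be a unifier. By Lemma~\ref{lem:tight}, there are tight unifiers
$\sigma\preceq\theta$. Choose one with least $\mu(\sigma)$. If some unifier were
strictly more general than $\sigma$, Lemma~\ref{lem:tight} would yield a tight
$\tau\prec\sigma$, and Lemma~\ref{lem:measure} would contradict the choice of
$\sigma$. So $\sigma$ is minimal, and Lemma~\ref{lem:criterion} applies.
\end{proof}

Together with the results of Section~\ref{sec:flex}, this determines the type of
every language $\LL_k$.

\begin{thm}\label{thm:main}
Over every signature, $\LL_0$ is unitary, $\LL_1$ is infinitary, and $\LL_k$ is
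nullary for $2\le k\le\infty$.
\end{thm}
\begin{proof}
The first claim is Robinson's theorem~\cite{Rob65}. The last is
Theorem~\ref{thm:flex} for $F(X)\unif G(Y)$. By Theorem~\ref{thm:unary}, it
remains to find a problem of $\LL_1$ with no finite CSU\@. The familiar
commutation problem $F(G(X))\unif G(F(X))$ will do.

For $j\ge1$, it has the unifier $\theta_j=\{F\mapsto K(x),\,G\mapsto K^j(x)\}$.
Let $\sigma$ be a unifier with $\theta_j=\rho\sigma$. Some parameter occurrence
in $\sigma F$ survives the application of $\rho$. Any constant above it would
survive as well, so only unary variables lie above it. Thus $\sigma F=\alpha(x)$
for a nonempty word $\alpha$ of unary variables, and likewise
$\sigma G=\beta(x)$. Since $\sigma$ is a unifier, $\alpha\beta=\beta\alpha$, and
therefore $\alpha^{|\beta|}=\beta^{|\alpha|}$. Applying $\rho$ gives
$|\beta|=j\,|\alpha|$. So each unifier is at least as general as at most one
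$\theta_j$, and every CSU is infinite.
\end{proof}

\section{Consequences}\label{sec:consequences}

Procedures for higher-order unification may introduce auxiliary variables of any
order, even on second-order input. This additional freedom makes no difference.

\begin{cor}\label{cor:higher}
A problem of $\LL_\infty$ has a minimal CSU in the simply typed
$\lambda$-calculus over the same signature if and only if it has one in
$\LL_\infty$. In particular, $F(X)\unif G(Y)$ has no minimal CSU in the simply
typed $\lambda$-calculus.
\end{cor}
\begin{proof}
Consider $\eta$-long $\beta$-normal terms $e$ of base type whose loose bound
variables are parameters of base type. Call a base-type subterm of $e$
\emph{detached} if none of its loose bound variables is bound within $e$. If $e$
is not a parameter, it can be written uniquely as $M[e_1,\dots,e_l]$. Here the
$e_i$ are the maximal proper detached subterm occurrences, from left to right,
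and $M$ has the parameters $z_1,\dots,z_l$ in their places. Define $x^\circ=x$
and $e^\circ=h_M(e_1^\circ,\dots,e_l^\circ)$. We take $h_M=h$ if
$M=h(z_1,\dots,z_l)$ for a constant or variable $h$ of $\LL_\infty$. Otherwise,
$h_M$ is a fresh $l$-ary variable reserved for $M$.

This translation fixes second-order terms. Replacing parameters creates no
redexes and does not change which subterms of $e$ are detached, so
$(e[\seq u])^\circ=e^\circ[\seq u^\circ]$. Put $\sigma^\circ A=(\sigma A)^\circ$
for the variables $A$ of $\LL_\infty$. By induction,
$(\sigma t)^\circ=\sigma^\circ t$ for all second-order terms~$t$.

Hence, if $\sigma$ is any unifier, $\sigma^\circ$ is a unifier in $\LL_\infty$.
Mapping each fresh $h_M$ to $M$ shows $\sigma^\circ\preceq\sigma$. Moreover, if
$\sigma$ and $\theta$ are in $\LL_\infty$ and $\theta=\rho\sigma$ for an
arbitrary $\rho$, then $\theta=\rho^\circ\sigma$. So every unifier is an instance
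of a second-order one, and the two generality orders agree on second-order
unifiers. The claim follows from Lemma~\ref{lem:criterion}, whose proof applies
in both settings.
\end{proof}

The criterion of Theorem~\ref{thm:flex} can be checked by inspection. For
nonlinear pairs, no computable criterion exists.

\begin{cor}
It is undecidable whether a second-order flex-flex pair has a minimal CSU, even
if we know that it has either an MGU or no minimal CSU.
\end{cor}
\begin{proof}
Goldfarb~\cite{Gol81} proved that solvability of second-order problems is
undecidable over a signature with a binary constant $\cst c$. Using $\cst c$, we
can merge all constraints into a single one, $s\unif t$. With fresh variables
$F$, $G$, $H$, $X$, and $Y$, form the pair
\[
  H\bigl(\cst c(s,F(X))\bigr)\unif H\bigl(\cst c(t,G(Y))\bigr).
\]
A substitution $\sigma$ unifies it if and only if $\sigma H$ is closed or
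$\sigma$ unifies both $s\unif t$ and $F(X)\unif G(Y)$. If $s\unif t$ is
unsolvable, $\{H\mapsto Z\}$ is therefore an MGU.

Otherwise, let $\theta$ combine a unifier of $s\unif t$, the binding
$H\mapsto x$, and the unifier $\theta_0$ of Example~\ref{ex:chain}. For every
unifier $\sigma\preceq\theta$, the term $\sigma H$ contains its parameter, so
$\sigma$ unifies both constraints. Apply the construction of
Lemma~\ref{lem:generalize} to the bindings of $F$, $G$, $X$, and $Y$, choosing
$P$ and $Q$ fresh for all of $\sigma$ and leaving the other bindings unchanged.
The result is a strictly more general unifier. By Lemma~\ref{lem:criterion},
there is no minimal CSU.
\end{proof}

\section{Discussion and Related Work}

Earlier work bears on our results from three directions.

The first is the classification of languages by unification
type~\cite{BS01}. Gould~\cite{Gou66} and Huet~\cite{Hue76} showed that redundancy
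cannot be avoided in higher-order unification. Fages and Huet~\cite{FH86} later
constructed a nullary first-order equational theory. Theorem~\ref{thm:main}
lowers the order at which this happens in the $\lambda$-calculus from three to
two, which is optimal. For the dual problem of anti-unification, Cerna and
Buran~\cite{CB24} proved nullarity by an argument that also inserts a fresh
binary variable.

The second is the design of procedures. Pietrzykowski~\cite{Pie73} enumerates
CSUs at order two, and Jensen and Pietrzykowski~\cite{JP76} do so at all orders.
Huet's preunification~\cite{Hue75} leaves flex-flex pairs unsolved. For
patterns~\cite{Mil91}, solid terms~\cite{VBN21}, and deterministic higher-order
patterns~\cite{NM26}, flex-flex pairs have MGUs. Vukmirovi\'c, Bentkamp, and
Nummelin~\cite{VBN21} observe that $F(X)\unif G(\cst a)$ has only infinite CSUs.
By Theorem~\ref{thm:flex} and Corollary~\ref{cor:higher}, it has no minimal one
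either. Every complete procedure must therefore return comparable unifiers on
this input, however it prunes its search.

The third is the theory of word equations. Associative unification is
infinitary~\cite{Plo72}, and second-order problems in which all symbols have
arity at most one are closely related to word equations~\cite{Far88}. Our
principal unifiers follow Lentin~\cite{Len72}, Lemma~\ref{lem:rank} is modeled on
the defect theorem, and links adapt the usual technique of identifying positions
in a solution of a word equation. The new phenomenon for trees is that of idle
variables, which Lemmas~\ref{lem:fill} and~\ref{lem:tight} remove.

\section{Conclusion}

We showed that second-order unification is nullary, and that arity two is the
exact threshold: with unary function variables only, it is infinitary over every
signature. The threshold differs from the one for decidability, since
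unification is already undecidable with a single unary function
variable~\cite{LV00}.

Our proof of Theorem~\ref{thm:unary} establishes that minimal complete sets
exist, but it gives no procedure for enumerating them. We do not know whether
they are always recursively enumerable. It would also be interesting to classify
the languages that allow unary variables of higher order, such as those of type
$(o\to o)\to o$ over a base type $o$, but no variables with two arguments.

\end{document}
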